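\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\HH}{\mathcal H}
\renewcommand{\SS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\emp}{[\,]}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\I}{\mathtt I}
\newcommand{\md}[1]{\mathsf{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Inhabitation for Recursive Non-idempotent Intersection Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add recursive type equations to the six non-idempotent intersection type systems of Bucciarelli, Kesner and Ronchi Della Rocca, and determine where inhabitation stops being decidable. If every multiset in the equations has at most one element, the problem is decidable. It is then equivalent to reachability in branching vector addition systems for one of the systems, and \textsc{Tower}-complete for the other five. Multisets with two elements make it undecidable in all six, for one fixed set of equations. Without equations it is NP-complete in all six.
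\end{abstract}

\section{Introduction}

The \emph{inhabitation problem} for a type assignment system asks, given an environment $\Gamma$ and a type $\sigma$, whether $\Gamma\vdash t:\sigma$ holds for some term $t$. For intersection types the answer depends on the laws of the intersection. If it is idempotent, the problem is undecidable \cite{Urz99}. Bucciarelli, Kesner and Ronchi Della Rocca \cite{BKR18} considered the non-idempotent case, where an intersection is a multiset, and stated decidability for six systems. Two of them, $\HH$ and $\HH_w$, characterize the solvable terms. The others, $\HH_e$, $\HH_{e,w}$, $\SS$ and $\SS_w$, characterize the strongly normalizing terms.

Their algorithms terminate because every step consumes a part of the input, which is a finite tree. This fails as soon as types satisfy equations such as $\alpha=\emp\to\alpha$ or $\alpha=[\alpha]\to\alpha$, since proof search may then create new goals and hypotheses forever. We show that decidability is governed by the \emph{width} of the equations, that is, the largest cardinality of a multiset occurring in them. The multisets in $\Gamma$ and $\sigma$ are not restricted. For all six systems we prove the following.
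\begin{enumerate}
\item Inhabitation modulo equations of width at most one is decidable (Theorem~\ref{t:dec}). When the equations are part of the input, it is equivalent to reachability in branching vector addition systems for $\HH$, and \textsc{Tower}-complete for the other five systems (Theorem~\ref{t:compl}).
\item There is a fixed set of equations of width two modulo which inhabitation is undecidable (Theorem~\ref{t:undec}).
\item Without equations, which is the setting of \cite{BKR18}, inhabitation is NP-complete (Theorem~\ref{t:np}).
\end{enumerate}

The proofs are organized around \emph{threads}, the different derivations that type one and the same subterm. Equations of width one create unboundedly many hypotheses but only boundedly many threads, so that hypotheses can be stored in finitely many counters. Equations of width two create unboundedly many threads, which can serve as the cells of a tape.

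Threads also reveal a gap in \cite{BKR18}. The arguments given there for $\HH_e$, $\SS$ and $\SS_w$ change a subterm in one derivation without regard to its other derivations. Examples~\ref{e:one} and~\ref{e:two} show that the two reduction lemmas used there are false, and that the algorithm for $\SS_w$ rejects an inhabited instance. The decidability claims themselves are true, and follow from our results.

\paragraph{Interest of the problem}
System $\HH$ describes a single relational graph model of the $\lambda$-calculus. The other finitely presented ones are obtained by adding equations \cite{PPR17,BMR18}. In particular, the two equations above give the fully abstract models $\mathcal D_\omega$ \cite{BEM07} and $\mathcal D_\star$ \cite{MR14}. Inhabitation is then the $\lambda$-definability problem of the model. We find that it is decidable for $\mathcal D_\omega$ and $\mathcal D_\star$, and undecidable for some finitely presented model (Corollary~\ref{c:models}). Thus non-idempotency alone does not ensure decidability.

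\paragraph{Related work}
The algorithm of \cite{BKR18} has been extended to pair patterns \cite{BKR21} and to a calculus subsuming call-by-name and call-by-value \cite{AGK23}. We know of no earlier treatment of recursive types. Dudenhefner and Rehof \cite{DR17} obtain decidability for idempotent types by bounding the number of simultaneous constraints, a quantity close to our number of threads. We believe that NP-completeness for $\HH$ without equations is also observed there, and we claim no novelty for that case.

Our decision procedure for $\HH$ relies on the recent theorem of Bizi\`ere, Leroux and Sutre \cite{BLS26} on branching vector addition systems. The other five need only the older result of Lazi\'c and Schmitz \cite{LS15}. We also borrow the encoding of counter systems by implicational formulas \cite{GGS04}, the memories of Klop \cite{Klo80}, the use of 3-Partition in linear logic \cite{Kan92}, and Urzyczyn's idea of growing a tape by splitting goals \cite{Urz09}. The labels $\top$ and $\bot$ of Section~\ref{s:dec} resemble the two atoms of the filter model of \cite{CDZ87}.

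\paragraph{Organization of the paper}
Section~\ref{s:prelim} introduces the systems and their normal derivations. Section~\ref{s:dec} gives the algorithm for width one, and Section~\ref{s:compl} the complexity results. Section~\ref{s:undec} treats width two, and Section~\ref{s:concl} concludes.

\section{Preliminaries}\label{s:prelim}

\paragraph{Types and equations}
We fix a countable set of base types. Multisets are finite, are written as explicit lists, and their union is denoted by $+$.

\begin{defi}
A \emph{presentation} $E$ is a finite set of equations $\alpha=[\beta_1,\dots,\beta_n]\to\beta$, where $\alpha,\beta_i,\beta$ are base types, no two of which have the same left-hand side or the same right-hand side. Its \emph{width} is the largest such $n$, or $0$ if $E$ is empty. The \emph{types} over $E$ are the expressions
\[\sigma,\tau,\rho::=\alpha\mid A\to\tau,\qquad A,B::=[\sigma_1,\dots,\sigma_n]\quad(n\ge0)\]
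in which no right-hand side of $E$ occurs. When $A\to\tau$ is a right-hand side, it denotes the corresponding left-hand side.
\end{defi}

An \emph{atom} is a base type that is not a left-hand side. Every type is either an atom or of the form $A\to\tau$ for unique $A$ and $\tau$. The \emph{subtypes} of $\sigma$ form the least set that contains $\sigma$ and, with $A\to\tau$, contains $\tau$ and the elements of $A$. This set is finite. A type has \emph{arity} $n$ if it is $A_1\to\dots\to A_n\to\alpha$ with $\alpha$ an atom, and infinite arity if there is no such $n$.

We also use equations $\alpha_i=A_i\to\tau_i$ with distinct left-hand sides and nested right-hand sides. To obtain a presentation, name the inner arrows by fresh base types, and then repeatedly identify left-hand sides having the same right-hand side. The equations hold in the result, the width is unchanged, and atoms remain distinct atoms.

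\paragraph{The six systems}
An environment maps variables to multisets of types, almost all empty. Its domain consists of the variables with a nonempty multiset, and environments are added pointwise. We write $\I$ for $\lambda x.x$. System $\HH$ has the following rules, where $n\ge0$:
\[
\frac{}{x:[\rho]\vdash x:\rho}\qquad
\frac{\Gamma\vdash t:\tau}{\Gamma\setminus x\vdash\lambda x.t:\Gamma(x)\to\tau}\qquad
\frac{\Gamma\vdash t:[\sigma_1,\dots,\sigma_n]\to\tau\quad(\Delta_i\vdash u:\sigma_i)_{i\le n}}{\Gamma+\sum_i\Delta_i\vdash tu:\tau}.
\]
System $\SS$ requires $n\ge1$ and adds the rule on the left below. System $\HH_e$ is defined only for presentations and types in which $\emp$ does not occur. It requires $x\in\dom\,\Gamma$ in the abstraction rule and adds the rule on the right.
\[
\frac{\Gamma\vdash t:\emp\to\tau\quad\Delta\vdash u:\sigma}{\Gamma+\Delta\vdash tu:\tau}\qquad\qquad
\frac{\Gamma\vdash t:\tau\quad x\notin\dom\,\Gamma}{\Gamma\vdash\lambda x.t:[\sigma]\to\tau}
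\]
Systems $\HH_w$, $\SS_w$ and $\HH_{e,w}$ are obtained by using the axiom $\Gamma+x:[\rho]\vdash x:\rho$. Weakening is admissible in them, so the rule on the right is redundant in $\HH_{e,w}$. For $E=\emptyset$ these are the systems of \cite{BKR18}.

In each system, $(x_1:A_1,\dots,x_n:A_n\,,\sigma)$ is inhabited if and only if $(\emptyset,A_1\to\dots\to A_n\to\sigma)$ is. When the environment is empty we say that the type is inhabited.

\begin{lem}\label{l:compare}
\begin{enumerate}
\item An instance inhabited in one of the six systems is inhabited in $\HH_w$.
\item If $\emp$ occurs neither in $E$ nor in a given $\HH$-derivation, that derivation belongs to all six systems.
\item An instance inhabited in $\HH_e$ (resp.\ $\HH_{e,w}$) is inhabited in $\SS$ (resp.\ $\SS_w$).
\end{enumerate}
\end{lem}
\begin{proof}
Both additional rules are simulated by weakening, which gives (1). Point (2) and the case of $\HH_{e,w}$ in (3) are immediate. For $\HH_e$, replace every $\lambda x.t$ with $x\notin\fv(t)$ by $\lambda x.(\lambda z.t)x$, where $z$ is fresh.
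\end{proof}

\paragraph{Normal derivations}
Let $\X$ be one of $\HH,\HH_w,\SS,\SS_w$. Let $\sqsubseteq$ denote equality for $\HH$ and $\SS$, and multiset inclusion for $\HH_w$ and $\SS_w$. System $\X^\circ$ has the axiom $x:[\rho]\vdash x:\rho$, the application rules of $\X$, and the rule on the left below. For $\SS$ and $\SS_w$ we add terms $t\langle u\rangle$, in which $u$ is called a \emph{memory}, and the rule on the right.
\[
\frac{\Gamma\vdash t:\tau\quad\Gamma(x)\sqsubseteq A}{\Gamma\setminus x\vdash\lambda x.t:A\to\tau}\qquad\qquad
\frac{\Gamma\vdash t:\tau\quad\Delta\vdash u:\sigma}{\Gamma+\Delta\vdash t\langle u\rangle:\tau}
\]
In $\SS^\circ$ and $\SS_w^\circ$, a derivable judgement $\Gamma\vdash t:\tau$ always has $\dom\,\Gamma=\fv(t)$.

An \emph{answer} is a term $(\lambda x.t)L$, where $L$ is a possibly empty list of memories. A \emph{redex} is an answer applied to an argument. A derivation is \emph{normal} if none of its judgements has a redex as subject. The subject of a normal derivation is either an answer, or is built by applications and memories from a variable, called its \emph{head}.

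\begin{lem}\label{l:normal}
$(\Gamma,\sigma)$ is inhabited in $\X$ if and only if there is an $\X^\circ$-derivation of $\Gamma'\vdash t:\sigma$ for some $t$ and some $\Gamma'\sqsubseteq\Gamma$. This derivation can be chosen normal.
\end{lem}
\begin{proof}
To pass from $\X$ to $\X^\circ$, delete the weakened part of the axioms. Conversely, read $t\langle u\rangle$ as $(\lambda z.t)u$ with $z$ fresh, and use weakening when $\sqsubseteq$ is inclusion.

Among all the $\X^\circ$-derivations in question, take one with the fewest rules. Suppose that it types a redex $r=((\lambda x.s)L)u$. Put $r'=s\langle u\rangle L$ if $\X\in\{\SS,\SS_w\}$ and $x\notin\fv(s)$, and $r'=s\{u/x\}L$ otherwise. Every derivation of $\Delta\vdash r:\tau$ gives a smaller one of $\Delta'\vdash r':\tau$ with $\Delta'\sqsubseteq\Delta$. In the first case, keep one derivation of $u$ (in $\SS$ there is exactly one), and trade the abstraction and the application for a memory rule. In the second case, replace each axiom for $x$ by its own derivation of $u$. Derivations of $u$ are left over only if $\sqsubseteq$ is inclusion, and they are dropped.

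Do this in all the derivations of the chosen occurrence of $r$. The surrounding rules remain correct, since $\sqsubseteq$ is transitive and compatible with sums. This contradicts minimality.
\end{proof}

\paragraph{Branching counter systems}
A \emph{branching counter system} has finite sets of states and counters, and finitely many rules
\[(q,e)\Leftarrow(q_1,f_1),\dots,(q_n,f_n)\qquad(n\ge0),\]
where $q,q_i$ are states and $e,f_i$ are multisets of counters. We write $0$ for the empty multiset of counters. The rule makes $(q,e+\sum_iv_i)$ \emph{derivable} whenever all the $(q_i,v_i+f_i)$ are. \emph{Lossy} derivability allows in addition to pass from $(q,v)$ to $(q,v+v')$. The (lossy) \emph{reachability problem} asks whether a given $(q_0,0)$ is (lossily) derivable.

After decomposing the rules into leaf, unary and splitting rules, these are the branching vector addition systems with states of \cite{LS15}. States can be removed in the usual way, by adding one counter per state, once every rule has been made to change the state.

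\begin{thm}[\cite{BLS26,LS15}]\label{t:bvas}
Reachability is decidable \cite{BLS26}. Lossy reachability is \textsc{Tower}-complete under elementary reductions \cite{LS15}.
\end{thm}

\section{Systems with equations of width one}\label{s:dec}

\subsection{The role of threads}

The premises of an application rule all type the same argument. We informally call the different derivations of one occurrence of a subterm its \emph{threads}. The following examples, which use no equations, show that threads cannot be treated separately.

\begin{exa}\label{e:one}
Let $\tau_1=[\alpha]\to\alpha$, $\tau_2=[\alpha,\beta]\to\alpha$ and $\Gamma=f:[[\tau_1,\tau_2]\to\delta]$. The term $f\I$ inhabits $(\Gamma,\delta)$ in $\HH_{e,w}$ and $\SS_w$. The instance is not inhabited in $\SS$, hence not in $\HH_e$.

Indeed, in a normal $\SS^\circ$-derivation the head is $f$, and its argument is a closed answer $(\lambda y.u)L$ having both types. From $y:[\alpha]\vdash u:\alpha$ we get $u=y\langle v_1\rangle\cdots\langle v_k\rangle$ with all the $v_i$ closed. Then $y:[\alpha,\beta]\vdash u:\alpha$ is impossible. So weakening changes the inhabited instances of both $\HH_e$ and $\SS$, contrary to \cite[Sections 4.1 and 4.2]{BKR18}.
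\end{exa}

\begin{exa}\label{e:two}
Let $\Gamma=f:[[\beta,\beta]\to\delta],\ y:[[\alpha]\to\beta,\ \emp\to\beta],\ x:[\alpha,\alpha]$. The term $f(yx)$ inhabits $(\Gamma,\delta)$ in $\SS$ and $\SS_w$. The algorithm of \cite{BKR18} for $\SS_w$ always supplies $\I$ as the argument of a function of type $\emp\to\beta$. It therefore builds $y\I$ in one thread and $yx$ in the other, and returns no solution.
\end{exa}

\subsection{Finitely many types}

Until the end of this section, $E$ has width at most one, $\X$ is one of $\HH,\HH_w,\SS,\SS_w$, and $\sigma_0$ is the type to be inhabited. Let $T$ be the set of its subtypes.

In $\SS$ and $\SS_w$, even normal derivations may use types outside $T$. We hide them behind two symbols: $\top$ means ``some type'' and $\bot$ means ``any desired type''. A \emph{label} $\theta$ is an element of $T\cup\{\top,\bot\}$. We write $\theta\le\theta'$ if $\theta=\theta'$, $\theta=\bot$ or $\theta'=\top$.

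\begin{defi}
The relation $\mathrm{Lam}(\theta,B,\theta')$ holds if
\begin{itemize}
\item $\theta=A\to\theta'\in T$ and $B\sqsubseteq A$, or
\item $\theta=\theta'=\top$ and all the elements of $B$ are $\bot$.
\end{itemize}
The relation $\mathrm{App}(\varphi,B,\theta)$ holds if
\begin{itemize}
\item $\varphi=A\to\tau\in T$, $\tau\le\theta$ and $B=A$, except that $B=[\top]$ when $A=\emp$ and $\X\in\{\SS,\SS_w\}$, or
\item $\varphi=\bot$ and $B$ is a nonempty multiset of $\top$'s.
\end{itemize}
Environments of system $\X^T$ assign multisets over $T\cup\{\bot\}$. Its rules are the following, the last one being present only for $\SS$ and $\SS_w$:
\[
\frac{\rho\le\theta}{x:[\rho]\vdash x:\theta}\qquad
\frac{\Gamma\vdash t:\theta'\quad\mathrm{Lam}(\theta,\Gamma(x),\theta')}{\Gamma\setminus x\vdash\lambda x.t:\theta}
\]
\[
\frac{\Gamma\vdash t:\varphi\quad(\Delta_i\vdash u:\theta_i)_{i\le n}\quad\mathrm{App}(\varphi,[\theta_1,\dots,\theta_n],\theta)}{\Gamma+\sum_i\Delta_i\vdash tu:\theta}\qquad
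\frac{\Gamma\vdash t:\theta\quad\Delta\vdash u:\top}{\Gamma+\Delta\vdash t\langle u\rangle:\theta}.
\]
The \emph{excess} of a derivation is the sum of $\max(n-1,0)$ over its application rules.
\end{defi}

\begin{lem}\label{l:Tsound}
If $\X^T$ derives ${}\vdash t:\sigma_0$, then $\sigma_0$ is inhabited in $\X$. If moreover $\emp$ occurs neither in $E$ nor in $\sigma_0$, and $\X$ is $\SS$ (resp.\ $\SS_w$), then $\sigma_0$ is inhabited in $\HH_e$ (resp.\ $\HH_{e,w}$).
\end{lem}
\begin{proof}
Say that $t$ \emph{admits} $\sigma$ in $\Gamma$ if $\X^\circ$ derives $\Gamma'\vdash t:\sigma$, for some $\Gamma'$ obtained by replacing each occurrence of $\bot$ in $\Gamma$ by a type. We show by induction on a derivation of $\Gamma\vdash t:\theta$ that $t$ admits $\theta$ if $\theta\in T$, some type if $\theta=\top$, and every type if $\theta=\bot$.

This property passes from a label to any larger one, and it holds for axioms. For an application with $\varphi=\bot$, first obtain types $\sigma_1,\dots,\sigma_n$ for $u$, and then give $t$ the type $[\sigma_1,\dots,\sigma_n]\to\sigma$, where $\sigma$ is the desired type. Every other rule is mirrored by the corresponding rule of $\X^\circ$. Lemma~\ref{l:normal} concludes.

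For the second statement, run the same induction in $\HH_e$ or $\HH_{e,w}$, choosing only types without $\emp$. The clause of $\mathrm{App}$ for $A=\emp$ is never used. An abstraction labelled $\top$ with $\Gamma(x)=\emp$ is typed by the additional rule of $\HH_e$, or by weakening. The term $t\langle u\rangle$ is read as $(\lambda z.t)u$, with $z$ given the type of $u$ in the same way.
\end{proof}

Define the \emph{weight} by $\|\alpha\|=0$ for base types, $\|\top\|=0$, and
\[\|A\to\tau\|=\|A\|+\|\tau\|,\qquad\|[\sigma_1,\dots,\sigma_n]\|=\max(n-1,0)+\textstyle\sum_i\|\sigma_i\|.\]
Both sides of an equation of $E$ have weight $0$, so the formula for arrows holds for all types. This is the only use of the hypothesis on the width. We have $\|A+B\|\ge\|A\|+\|B\|$, strictly if $A$ and $B$ are both nonempty. Put $\|\Gamma\|=\sum_x\|\Gamma(x)\|$ and $s=\|\sigma_0\|$.

\begin{lem}\label{l:Tcompl}
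If $\sigma_0$ is inhabited in $\X$, then $\X^T$ derives some ${}\vdash t:\sigma_0$ with excess at most $s$.
\end{lem}
\begin{proof}
Consider a normal $\X^\circ$-derivation of $\Gamma\vdash t:\rho$ and a set $F$ of variables, such that the variables outside $F$ have only types in $T$. For $\HH$ and $\HH_w$ we require $F=\emptyset$. Let $\Gamma^r$ be the restriction of $\Gamma$ to the variables outside $F$. Say that $t:\theta$ \emph{costs} $c$ if $\X^T$ derives $\Gamma^r+\Phi\vdash t:\theta$ with excess at most $c$, for some $\Phi$ assigning only $\bot$'s, and only to variables of $F$. We prove by induction on the derivation:
\begin{enumerate}
\item[(a)] if $t$ has a head outside $F$, then $\rho\in T$, and $t:\theta$ costs $\|\Gamma^r\|-\|\rho\|$ for all $\theta\ge\rho$;
\item[(b)] if $t$ has a head in $F$, then $t:\theta$ costs $\|\Gamma^r\|$ for all $\theta$;
\item[(c)] if $\theta=\rho\in T$, or if $\theta=\top$ and $\X\in\{\SS,\SS_w\}$, then $t:\theta$ costs $\|\Gamma^r\|+\|\theta\|$.
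\end{enumerate}
The lemma follows from (c) and Lemma~\ref{l:normal}. When $t$ has a head, (c) follows from (a) and (b). Axioms are immediate. For $t'\langle u\rangle$, apply the induction hypothesis to $t'$, and (c) with $\top$ to $u$.

\emph{Abstraction} $\lambda x.t'$, with $x\notin F$. If $\theta=\rho=A\to\tau\in T$, then $x$ has a multiset $B\sqsubseteq A$ in the premise. By (c), the cost is $\|\Gamma^r\|+\|B\|+\|\tau\|\le\|\Gamma^r\|+\|\theta\|$. If $\theta=\top$, add $x$ to $F$ and apply (c) with $\top$.

\emph{Application} $t'u$, with premise $\Gamma_0\vdash t':A\to\rho$ and $n$ premises $\Delta_i\vdash u:\sigma_i$. By normality $t'$ has a head. Suppose first that it is outside $F$. By (a), $A\to\rho\in T$, and $t':A\to\rho$ costs $\|\Gamma_0^r\|-\|A\|-\|\rho\|$. Apply (c) to each premise for $u$, with $\sigma_i$, or with $\top$ if $A=\emp$. The total cost, including the new rule, is
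\[\|\Gamma_0^r\|+\textstyle\sum_i\|\Delta_i^r\|-\|\rho\|\le\|\Gamma^r\|-\|\rho\|.\]

Suppose now that the head is in $F$. Then $\X\in\{\SS,\SS_w\}$, so $n\ge1$ and $\dom\,\Delta_i=\fv(u)$ for all $i$. Apply (b) to $t'$ with $\bot$, and (c) to $u$ with $\top$. If $\fv(u)\subseteq F$, all the $\Delta_i^r$ are empty, and we keep only one premise for $u$. Otherwise some variable belongs to the domain of every $\Delta_i^r$. Then $\|\sum_i\Delta_i^r\|\ge\sum_i\|\Delta_i^r\|+n-1$, which pays for the new rule.
\end{proof}

By Lemmas~\ref{l:compare}(3), \ref{l:Tsound} and~\ref{l:Tcompl}, an instance of $\HH_e$ (resp.\ $\HH_{e,w}$) is inhabited if and only if it is inhabited in $\SS$ (resp.\ $\SS_w$). So it suffices to treat the four systems $\X$.

\subsection{The inhabitation algorithm}

We now give names to threads. From here to the end of the section, a \emph{thread} is a nonempty subset of $\{0,\dots,s\}$. When a derivation splits, its thread is divided among the premises.

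A \emph{bundle} is a map from a set of pairwise disjoint threads to labels. For a bundle $p$ and a thread $Y$, put
\[p|Y=[\,p(Z)\mid Z\in\dom\,p,\ Z\subseteq Y\,],\]
and extend this notation additively to multisets of bundles. We say that $p$ \emph{refines} $q$ if each thread of $p$ is contained in a thread of $q$. It \emph{covers} $q$ if, in addition, $p|Y\ne\emp$ for all $Y\in\dom\,q$.

A bundle can record the goals of a subterm, or the types used by one occurrence of a variable. These will be the states and the counters, respectively.

\begin{defi}\label{d:counter}
The system $\mathcal B$ has all bundles as states, and the nonempty bundles without the label $\top$ as counters. Its rules are as follows, the conditions being required for all $Y\in\dom\,q$.
\begin{enumerate}
\item $(\emptyset,0)$, without premises.
\item $(q,[p])$, without premises, if $\dom\,p=\dom\,q$ and $p(Y)\le q(Y)$.
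\item $(q,0)\Leftarrow(q',f)$, if $\dom\,q'=\dom\,q$, each member of $f$ refines $q$ (covers $q$, when $\X=\SS$), and $\mathrm{Lam}(q(Y),f|Y,q'(Y))$.
\item $(q,0)\Leftarrow(q_1,0),(q_2,0)$, if $\dom\,q_1=\dom\,q$, $q_2$ refines $q$, and $\mathrm{App}(q_1(Y),q_2|Y,q(Y))$.
\item For $\SS$ and $\SS_w$: $(q,0)\Leftarrow(q,0),(q_2,0)$, if $\dom\,q_2=\dom\,q$ and $q_2(Y)=\top$.
\end{enumerate}
We use ordinary derivability for $\HH$, and lossy derivability for $\HH_w$, $\SS$ and $\SS_w$.
\end{defi}

There are infinitely many rules (3), but this is inessential. Write $f=f_0+f_1$, where $f_1$ collects the bundles having only the label $\bot$. The size of $f_0$ is at most $s+1$ times the largest cardinality of a multiset in a type of $T$. The condition on $f$ holds exactly when it holds for $f_0$ and each member of $f_1$ refines (or covers) $q$ and lies within the threads labelled $\top$. We may thus use an auxiliary state for each pair $q,q'$. It is entered by adding $f_0$, has loops adding one such bundle at a time, and exits to $q'$. This gives an equivalent finite system, computable in exponential time.

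\begin{lem}[Soundness]\label{l:Bsound}
Suppose that $(q,v)$ is derivable in $\mathcal B$. There are a term $t$ and a submultiset $[p_1,\dots,p_n]$ of $v$, equal to $v$ when $\X=\HH$, such that all the $p_i$ refine $q$ and $\X^T$ derives
\[x_1:p_1|Y,\ \dots,\ x_n:p_n|Y\vdash t:q(Y)\qquad\text{for all }Y\in\dom\,q.\]
\end{lem}
\begin{proof}
By induction on the derivation. For rule (1) take $t=\I$, and for rule (2) take $t=x_1$. A loss requires no change.

For rule (4), choose disjoint variables for the two terms given by the induction hypothesis, and apply the first term to the second. In thread $Y$, use the derivation of the function for $Y$, and the derivations of the argument for those $Z\in\dom\,q_2$ contained in $Y$. If $p$ refines $q_2$, then $p|Y$ is the sum of the $p|Z$ over these $Z$, so the environment is the required one. Rule (5) is treated in the same way.

For rule (3), the induction hypothesis gives a term $t'$ and a multiset $v'+f'$, with $v'\subseteq v$ and $f'\subseteq f$. Rename all the variables associated with $f'$ to a single fresh variable $x$. In thread $Y$ it receives the multiset $f'|Y$. For $\HH$ we have $f'=f$. For $\HH_w$ and $\SS_w$, the relation $\mathrm{Lam}$ remains true when its multiset shrinks. In these cases we take $\lambda x.t'$.

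For $\SS$, each lost bundle $p\in f-f'$ covers $q$. Hence
\[x:p|Y\vdash\lambda k.kx:\top\qquad\text{for every }Y\in\dom\,q,\]
by labelling $k$ with $\bot$ and typing $x$ once for each element of $p|Y$. Append to $t'$ one memory $\langle\lambda k.kx\rangle$ for each such $p$. Now $x$ receives $f|Y$, and we can abstract it.
\end{proof}

\begin{lem}[Completeness]\label{l:Bcompl}
Let $t$ be a term and $q$ a bundle. Suppose that for each $Y\in\dom\,q$ there is an $\X^T$-derivation of $\Gamma_Y\vdash t:q(Y)$ with excess less than $|Y|$. Then there are multisets $v_x$ of counters, almost all empty, such that:
\begin{itemize}
\item their members refine $q$, and cover $q$ when $\X=\SS$;
\item $v_x|Y=\Gamma_Y(x)$ for all variables $x$ and all $Y\in\dom\,q$;
\item $(q,\sum_xv_x)$ is derivable without losses.
\end{itemize}
\end{lem}
\begin{proof}
By induction on $t$. If $q$ is empty, use rule (1). If $t=x$, let $p(Y)$ be the only element of $\Gamma_Y(x)$, put $v_x=[p]$, and use rule (2). If $t=\lambda x.t'$, apply the induction hypothesis to the premises and use rule (3) with $f=v_x$.

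Let $t=t'u$. The labels of $t'$ define a bundle $q_1$ with the same domain as $q$. If the derivation for $Y$ has premises for $u$ with excesses $e_1,\dots,e_n$, then $\sum_i(e_i+1)\le|Y|$. Choose disjoint subsets of $Y$ of cardinalities $e_i+1$, and give them the labels of these premises. This defines a bundle $q_2$ refining $q$, and covering it when $\X=\SS$. Apply the induction hypothesis to $(t',q_1)$ and $(u,q_2)$, add the resulting multisets, and use rule (4). Memories are treated likewise with rule (5).
\end{proof}

\begin{thm}\label{t:dec}
In each of the six systems, inhabitation modulo a given presentation of width at most one is decidable. It reduces in exponential time to reachability for $\HH$, and to lossy reachability for the other five systems.
\end{thm}
\begin{proof}
Let $q_0$ map the single thread $\{0,\dots,s\}$ to $\sigma_0$. By Lemmas~\ref{l:Tsound}, \ref{l:Tcompl}, \ref{l:Bsound} and~\ref{l:Bcompl}, $\sigma_0$ is inhabited in $\X$ if and only if $(q_0,0)$ is derivable in $\mathcal B$. Apply Theorem~\ref{t:bvas}.
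\end{proof}

\section{Complexity of the decidable cases}\label{s:compl}

For a multiset $e=[a_1,\dots,a_k]$ of atoms, listed in some fixed order, we write $e\multimap\tau$ for $[a_1]\to\dots\to[a_k]\to\tau$.

\subsection{Allowing equations of width one}

The equation $\gamma=[\rho]\to\gamma$ allows a term of type $\gamma$ to bind any number of variables of type $\rho$. This is enough to reverse the reductions of Theorem~\ref{t:dec}.

\begin{thm}\label{t:compl}
Let a presentation of width at most one be part of the input. Inhabitation in $\HH$ is equivalent to reachability in branching counter systems, under elementary reductions. Inhabitation in each of the other five systems is \textsc{Tower}-complete.
\end{thm}
\begin{proof}
Only the lower bounds remain. Take a branching counter system with a state $q_0$, and regard its states and counters as atoms. To the rule $(q,e)\Leftarrow(q_1,f_1),\dots,(q_n,f_n)$ associate the type
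\[e\multimap[f_1\multimap q_1]\to\dots\to[f_n\multimap q_n]\to q.\]
Let $\rho_1,\dots,\rho_m$ be the distinct types so obtained. We may assume that none is $q_0$, since otherwise $(q_0,0)$ is trivially derivable. Take the equations $\gamma_i=[\rho_i]\to\gamma_i$ for $i\le m$, and put $\gamma_{m+1}=q_0$ and $\kappa_i=[\gamma_{i+1}]\to\gamma_i$. The instance is
\[(k_1:[\kappa_1],\dots,k_m:[\kappa_m]\,,\ \gamma_1).\]
We show that it is inhabited in $\HH$ if and only if $(q_0,0)$ is derivable, and in any other system if and only if $(q_0,0)$ is lossily derivable.

A derivation of $(q,v)$ gives a term of type $q$ with one free variable for each element of $v$, and one of type $\rho_i$ for each use of the corresponding rule. A use of a rule becomes $y\,x_1\cdots x_{|e|}\,(\lambda\vec z_1.t_1)\cdots(\lambda\vec z_n.t_n)$. A loss of the variable $x$ is weakening, or the term $(\lambda z.t)x$ in $\SS$ and $\HH_e$. Let $t$ be the term for $(q_0,0)$, and let $\vec y_i$ list its variables of type $\rho_i$. Then $\lambda\vec y_1.k_1(\lambda\vec y_2.k_2(\cdots(\lambda\vec y_m.k_m\,t)\cdots))$ is an inhabitant.

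For the converse, by Lemma~\ref{l:compare}(1) it suffices to consider normal derivations in $\HH^\circ$ and $\HH_w^\circ$. Call an environment \emph{good} if its types are among the $\rho_j$ and $\kappa_j$. Consider a normal derivation of $t:\gamma_i$ in a good environment, with $i\le m$. If $t$ is an abstraction, its body again has type $\gamma_i$ in a good environment. Otherwise its head has some type $\kappa_j$, because $\gamma_i$ has infinite arity. This head has at least one argument, since $\gamma_i=\kappa_j$ would give $\rho_i=\gamma_{j+1}$. Thus $\gamma_j=\gamma_i$, so $j=i$, and the first argument has type $\gamma_{i+1}$ in a good environment. Iterating, we obtain a derivation of $\Delta\vdash u:q_0$ with $\Delta$ good.

Interpret types as sets of multisets of counters, adding sets elementwise:
\begin{itemize}
\item $\sem q$ is the set of $v$ such that $(q,v)$ is derivable, lossily in the case of $\HH_w$;
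\item for a counter $a$, $\sem a$ is $\{[a]\}$, or its upward closure in the case of $\HH_w$;
\item the remaining atoms and $\gamma_1,\dots,\gamma_m$ are interpreted by the set of all multisets;
\item $\sem{[\sigma_1,\dots,\sigma_n]\to\tau}=\{v\mid v+\sem{\sigma_1}+\dots+\sem{\sigma_n}\subseteq\sem\tau\}$.
\end{itemize}
This respects the equations, and for $\HH_w$ all these sets are upward closed. By induction on derivations, if $\Delta\vdash u:\sigma$ then the sum of the interpretations of the types in $\Delta$ is included in $\sem\sigma$. Every $\sem{\kappa_j}$ contains $0$. So does every $\sem{\rho_j}$, by closure of derivability under the corresponding rule. Hence $0\in\sem{q_0}$.
\end{proof}

\subsection{Disallowing equations}

\begin{thm}\label{t:np}
For $E=\emptyset$, inhabitation is NP-complete in each of the six systems.
\end{thm}
\begin{proof}
\emph{Membership.} We show that an inhabited type $\sigma_0$ has an $\X^T$-derivation of polynomial size. Let $|\sigma|$ count the base types and arrows in $\sigma$, extended additively to environments, with $|\top|=0$. Put $N=|\sigma_0|$. Call \emph{real} the axioms with $\rho\in T$, the abstraction rules with $\theta\in T$, and the application rules with $\varphi\in T$. The induction of Lemma~\ref{l:Tcompl} bounds the number of real rules, in cases (a), (b) and (c), by
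\[|\Gamma^r|-|\rho|+1,\qquad|\Gamma^r|,\qquad|\Gamma^r|+|\theta|.\]
The derivation built there thus has at most $N$ real rules. It has at most $s+1\le N$ judgements for each position of the term. For $\HH$ and $\HH_w$ all its rules are real, and it suffices to replace the untyped subterms by $\I$.

For $\SS$ and $\SS_w$, call a subterm \emph{idle} if all its judgements have the label $\top$. Let $u$ be a maximal idle subterm, and let $y_1,\dots,y_n$ be those of its free variables that receive a type of $T$ in some judgement for $u$. We have $n\le N$. Each judgement for $u$ gives $y_i$ a nonempty multiset, either over $T$ or over $\{\bot\}$. Replace $u$ by $\lambda k.ky_1\cdots y_n$, keeping that multiset in the first case and using $[\bot]$ in the second. Only $\bot$'s disappear from the environments, so the enclosing abstractions remain correct.

If $n=0$ and the parent of $u$ is $t'\langle u\rangle$, or is $t'u$ with $t'$ labelled $\bot$ in all its judgements, replace the parent by $t'$. This is correct because a derivation of $t':\bot$ can be relabelled into one of $t':\theta$ for any $\theta$.

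Every remaining abstraction, application or memory outside the idle subterms either carried a real rule, or had as its argument a maximal idle subterm containing a real axiom. There are thus at most $2N$ of them. The new term has size $O(N^2)$, and its derivation has polynomial size.

\emph{Hardness.} In 3-Partition we are given positive integers $s_1,\dots,s_{3k},b$ in unary, with $\sum_is_i=kb$. We must decide whether the $s_i$ can be divided into triples of sum $b$. This is NP-complete \cite{GJ79}. Let $a,p,o,\delta$ be atoms, let $a^j$ be the multiset of $j$ copies of $a$, and put
\[\beta=a^b\multimap[[p]\to[p]\to[p]\to o]\to o.\]
Take the goal $\delta$ and the environment with $x_i:[a^{s_i}\multimap p]$ for $i\le3k$, and $f:[[\beta]\to\dots\to[\beta]\to\delta]$ with $k$ arguments.

In a normal $\HH_w^\circ$-derivation the head is $f$. No variable of the environment has a type ending in $o$. So each argument of $f$ has the form
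\[\lambda y_1\dots y_b\,g.\ g\,(x_i\,\vec y\,')(x_j\,\vec y\,'')(x_l\,\vec y\,'''),\]
where the three lists are disjoint lists of $y$'s of lengths $s_i,s_j,s_l$. Each $x_i$ is used at most once, hence exactly once. Each triple has sum at most $b$, hence exactly $b$. Conversely, a partition gives such a term, with an $\HH$-derivation not containing $\emp$. Lemma~\ref{l:compare} concludes.
\end{proof}

\section{Systems with equations of width two}\label{s:undec}

We start from a letter-to-letter transducer over a finite alphabet containing $\square$ and $\sharp$. Its transitions are numbered $1,\dots,m$, with $m\ge3$. Transition $i$ reads $\mathrm{in}(i)$, writes $\mathrm{out}(i)$ and enters the state $\mathrm{tgt}(i)$. There is an initial state $h_0$, and a distinct final state without outgoing transitions. The transitions entering the latter are called \emph{final}. Write $u\mathrel Ru'$ if some path from the initial to the final state reads $u$ and writes $u'$. A word $w$ is \emph{accepted} if
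\[w\,\square^k\mathrel{R^*}\sharp^{|w|+k}\qquad\text{for some }k\ge1.\]
We fix a transducer for which acceptance is complete for the recursively enumerable sets. For instance, let $R$ perform one step of a universal Turing machine on a tape segment of fixed length, and rewrite halting configurations into $\sharp\cdots\sharp$.

The encoding uses one \emph{data thread} for each tape cell, and a \emph{control thread} which creates the cells one at a time. Each step of $R$ is represented by a block of variables. Whenever a cell is created, this block is consumed and bound again, and its path is extended by one transition.

\subsection{The type equations}

The atoms are the letters, together with $c_0,c_1,c_2$ and $o$. A \emph{mode} $\mu$ is a list of types $\mu^1,\dots,\mu^m$. We write
\[\mu\Rightarrow\tau=[\mu^1]\to\dots\to[\mu^m]\to\tau,\qquad(\mu,\nu)\Rightarrow\tau=[\mu^1,\nu^1]\to\dots\to[\mu^m,\nu^m]\to\tau.\]
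The $m$ variables bound by such a type form a \emph{block}. A row of the table below, with \emph{guard} $g$ and \emph{continuation} $K$, stands for
\[\mu^i=[J_{\mu,i}]\to K\to g,\qquad
J_{\mu,i}=\big[[\mu^1]\to\dots\to[\mu^{i-1}]\to[\mu^{i+1}]\to\dots\to[\mu^m]\to o\big]\to o.\]
If there is no row for $\mu$ and $i$, then $\mu^i=o$. In the table $j$ is a transition, $h$ a state, $a$ a letter, $w$ a word, and $p\in\{0,1\}$.
\[
\begin{array}{l|l|l|l}
\mu&i&g&K\\\hline
\md G&1&c_0&[\md G\Rightarrow(\md N,\md C_{h_0,1})\Rightarrow c_0]\\
\md G&2&c_0&[c_0]\\\hline
\md N&\text{not final}&\mathrm{in}(i)&[\md L_i\Rightarrow\mathrm{out}(i)]\\
\md N&\text{final}&\mathrm{in}(i)&[\mathrm{out}(i)]\\
\md L_j&\text{not final}&\mathrm{in}(j)&[\md L_j\Rightarrow\mathrm{out}(j)]\\
\md L_j&\text{final}&\mathrm{in}(j)&[\mathrm{out}(j)]\\
\md C_{h,p}&\text{leaving $h$, not final}&c_p&[(\md N,\md C_{\mathrm{tgt}(i),1-p})\Rightarrow c_p]\\
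\md C_{h,p}&\text{leaving $h$, final}&c_2&[c_2]\\\hline
\md P_a&1,2&\sharp&[\md P_a\Rightarrow a]\\
\md P_a&3&\sharp&[[o]\to o]\\
\md{Stop}&3&c_2&[[o]\to o]\\
\md Q_{\varepsilon,p}&1&c_p&[\md P_\square\Rightarrow\square,\ \md Q_{\varepsilon,1-p}\Rightarrow c_{1-p}]\\
\md Q_{\varepsilon,p}&2&c_p&[\md P_\square\Rightarrow\square,\ \md{Stop}\Rightarrow c_2]\\\hline
\md Q_{aw,p}&1&c_p&[\md P_a\Rightarrow a,\ \md Q_{w,1-p}\Rightarrow c_{1-p}]
\end{array}
\]
All rows but the last form a finite system of equations. It gives a presentation $E_0$ of width two in which $\emp$ does not occur. The last row is not an equation: it defines types over $E_0$ by induction on the word. The type associated with an input $w$ is
\[\sigma_w=\md G\Rightarrow\md Q_{w,0}\Rightarrow c_0.\]
Below, $a_1a_2\cdots$ is $w$ followed by infinitely many $\square$'s, $w_k$ is $w$ without its first $k$ letters (empty if $k\ge|w|$), and $\bar n$ is $n$ modulo $2$.

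\subsection{Correctness of the encoding}

\begin{lem}\label{l:Ucompl}
If $w$ is accepted, then $\sigma_w$ has an $\HH$-derivation in which $\emp$ does not occur.
\end{lem}
\begin{proof}
To \emph{call} a block $y_1,\dots,y_m$ at $i$ is to form the term
\[y_i\,(\lambda k.k\,y_1\cdots y_{i-1}y_{i+1}\cdots y_m)\,t.\]
In a thread where the block has mode $\mu$ and the goal is the guard of $\mu^i$, the call consumes the whole block. It remains to give $t$ all the types of the continuation. We describe the inhabitant as a sequence of nested calls, each followed by the abstractions its continuation prescribes.

Let $a_1\cdots a_n=u_0\mathrel Ru_1\mathrel R\cdots\mathrel Ru_\ell=\sharp^n$ with $n>|w|$, and let $\pi^1,\dots,\pi^\ell$ be the corresponding paths. First bind the two blocks of $\sigma_w$. We call the second one the \emph{splitter}. Call the current $\md G$-block $\ell$ times at $1$, and then once at $2$. This leaves the splitter and $\ell$ \emph{lines}, that is, blocks of modes $(\md N,\md C_{h_0,1})$.

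Now perform stages $j=1,\dots,n$. Before stage $j$ the following holds.
\begin{itemize}
\item There are data threads $1,\dots,j-1$ with goal $\sharp$, and a control thread with goal $c_{\overline{j-1}}$.
\item The splitter has mode $\md P_{a_d}$ in data thread $d$, and $\md Q_{w_{j-1},\overline{j-1}}$ in the control thread.
\item Line $r$ has mode $\md L_{\pi^r_d}$ in data thread $d$, and $(\md N,\md C_{h,\bar j})$ in the control thread, where $h$ is the state reached by $\pi^r$ after $j-1$ transitions.
\end{itemize}
Call the splitter at $1$ if $j<n$, and at $2$ if $j=n$. The control thread splits into data thread $j$ and a new control thread. For each line, give the $\md N$-types to the former and the $\md C$-types to the latter. The data goals now spell $a_1\cdots a_j$, and the control goal is $c_{\bar j}$, or $c_2$ if $j=n$.

For $r=1,\dots,\ell$, call line $r$ at $\pi^r_j$. This changes the data goals from the first $j$ letters of $u_{r-1}$ to those of $u_r$. If $j<n$ the transition is not final, and the line is bound again with the modes required for stage $j+1$. If $j=n$ it is final, and nothing is bound.

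After stage $n$ only the splitter remains, with mode $\md{Stop}$ in the control thread, and the data goals are all $\sharp$. Call it at $3$ with $t=\I$.
\end{proof}

\begin{lem}\label{l:Usound}
If $\sigma_w$ is inhabited in $\HH_w$, then $w$ is accepted.
\end{lem}
\begin{proof}
Take a normal $\HH_w^\circ$-derivation of $\sigma_w$. We descend in its subject, following all the threads and ignoring the first argument of each head. All the variables bound along the way have types of the form $\mu^i$.

\emph{Shape of the term.} A type $\mu^i$ is $o$ or has arity $2$. An element of a continuation is an atom other than $o$, or has arity $1$, or has arity at least $m\ge3$. So no continuation contains a type $\mu^i$. Consequently, a variable in scope cannot be the head of a term whose type is an arrow with last multiset made of types $\mu^i$. A term whose type prescribes some blocks must therefore begin with all their abstractions. A term whose type is an atom $g\ne o$ has the form $y\,t_1t_2$, where $y$ has a type $\mu^i$ with guard $g$, and $t_2$ has all the types of its continuation.

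\emph{Invariant.} At \emph{level} $n$, the current subterm has data threads $1,\dots,n$, whose goals are letters $b_1,\dots,b_n$, and a control thread. The control goal is constant during the level, and is $c_{\bar n}$ or $c_2$. If it is $c_2$, then $n>|w|$ and $a_1\cdots a_n\mathrel{R^*}b_1\cdots b_n$. Every block in scope was bound at some level $k\le n$, and was then of one of three kinds.
\begin{itemize}
\item A \emph{generator}: $k=0$ and the mode is $\md G$.
\item A \emph{splitter}: the mode is $\md P_{a_d}$ in data thread $d$. In the control thread it is $\md{Stop}$ if the control goal of level $k$ is $c_2$, and $\md Q_{w_k,\bar k}$ otherwise.
\item A \emph{line}: the control goal of level $k$ is $c_{\bar k}$. For some path $\pi$ of length $k$ from $h_0$ to a state $h$, the mode is $\md L_{\pi_d}$ in data thread $d$ and $(\md N,\md C_{h,\overline{k+1}})$ in the control thread.
\end{itemize}
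This holds at level $0$ after the abstractions of $\sigma_w$.

\emph{Step.} Let the current subterm be $y\,t_1t_2$, where $y$ is the $i$th variable of a block bound at level $k$. The data threads $k+1,\dots,n$ and the control thread all descend from the control thread of level $k$. Each of them consumes one of the types that $y$ received there. Thus $n=k$ for a generator or a splitter, and $n\le k+1$ for a line.

For a generator we are at level $0$, and both rows for $\md G$ preserve the invariant.

For a line, $n=k$ is impossible. Indeed the control goal would be $c_{\bar k}$, whereas the guards of $\md N$ are letters and those of $\md C_{h,\overline{k+1}}$ are $c_{\overline{k+1}}$ and $c_2$. So $n=k+1$. The guards force the control thread to use $\md C^i_{h,\bar n}$, and data thread $n$ to use $\md N^i$. Hence $i$ leaves $h$, and $\pi i$ is a path of length $n$. This path reads $b_1\cdots b_n$ and writes the new data goals. If the control goal is $c_{\bar n}$, then $i$ is not final, and the new block is a line for $\pi i$. If it is $c_2$, then $i$ is final, no block is bound, and the data goals make one step of $R$.

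For a splitter of mode $\md Q_{w_n,\bar n}$, we have $i=1$, or else $i=2$ and $n\ge|w|$. We pass to level $n+1$, with data goals $a_1,\dots,a_{n+1}$ and a new splitter. The control goal is $c_{\overline{n+1}}$ if $i=1$, and $c_2$ if $i=2$. The invariant is preserved.

The term is finite, so we eventually meet the only remaining case, a splitter of mode $\md{Stop}$. Then $i=3$, the control goal is $c_2$, and the guards of the $\md P_{a_d}^3$ force $b_1\cdots b_n=\sharp^n$. By the invariant, $w$ is accepted.
\end{proof}

\begin{thm}\label{t:undec}
In each of the six systems, inhabitation modulo the fixed presentation $E_0$ of width two is complete for the recursively enumerable sets. In particular it is undecidable.
\end{thm}
\begin{proof}
Derivations can be enumerated. By Lemmas~\ref{l:compare}, \ref{l:Ucompl} and~\ref{l:Usound}, in each system $\sigma_w$ is inhabited if and only if $w$ is accepted.
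\end{proof}

The types over $E$ built from a fixed nonempty finite set of base types, including those of $E$, form the relational graph model freely generated by $E$. The interpretation of a closed term in this model is the set of its types in $\HH$ \cite{PPR17,BMR18}. An element is \emph{$\lambda$-definable} if it belongs to such an interpretation.

\begin{cor}\label{c:models}
$\lambda$-definability is decidable in every relational graph model with a presentation of width at most one, in particular in $\mathcal D_\omega$ and $\mathcal D_\star$. It is undecidable in the model presented by $E_0$.
\end{cor}
\begin{proof}
The derivations given by Lemma~\ref{l:Tcompl} for $\HH$, and by Lemma~\ref{l:Ucompl}, use only base types of the model. Free variables in untyped positions can be replaced by $\I$. Apply Theorems~\ref{t:dec} and~\ref{t:undec}.
\end{proof}

\section{Conclusion}\label{s:concl}

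We have classified inhabitation for the six systems according to the width of the type equations:
\begin{center}
\begin{tabular}{l|l|l}
Equations&$\HH$&$\HH_w,\ \HH_e,\ \HH_{e,w},\ \SS,\ \SS_w$\\\hline
none&NP-complete&NP-complete\\
width at most one&decidable, equivalent to reachability&\textsc{Tower}-complete\\
width two&undecidable&undecidable
\end{tabular}
\end{center}
The boundary of decidability is the same for all of them. It does not depend on weakening, on the empty multiset, or on the class of terms being characterized.

Two questions are not settled here. The exact complexity for $\HH$ at width one is that of reachability in branching vector addition systems. This is at least Ackermannian \cite{CO21,Ler21}, and we know of no matching upper bound. Also, the lower bounds at width one let the presentation vary, so particular models such as $\mathcal D_\omega$ and $\mathcal D_\star$ may admit much faster algorithms.

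\end{document}
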